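\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip,titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\titleformat{\section}{\centering}{\thesection}{1em}{\MakeUppercase}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\title{Sharp rates for the weak local limit of preferential attachment trees with additive fitness}
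\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the total variation distance between the $r$-neighbourhood of a uniform vertex in a preferential attachment tree with i.i.d.\ additive fitness and that of its weak local limit. Let $\mu$ be the mean fitness and $\chi=\mu/(\mu+1)$. If the fitness has a finite moment of order $1+\chi$, the distance is at most a constant times $\Prob(\Po(\chi\log n)\le r-2)$, uniformly in the size $n$ and the radius $r\ge2$. For fixed $r$ this has order $n^{-\chi}(\log n)^{r-2}$, whereas the earlier bound of Lo is $(\log\log n)^{-\chi}$ and requires bounded fitness. We prove a matching lower bound, and a Gaussian cutoff at radius $\chi\log n$, if either the edge directions are retained or all moments of the fitness are finite. The exponent $1+\chi$ cannot be lowered. We also show that the ancestors of the root in the limit must have size-biased fitness, and we obtain rates for the degrees of the uniform vertex and its ancestors.
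\end{abstract}

\section{Introduction}
Preferential attachment, popularised by Barab\'asi and Albert \cite{BA}, is a standard mechanism for growing networks with power-law degrees. In the additive fitness variant of Erg\"un and Rodgers \cite{ER}, each vertex has its own random initial attractiveness. Berger, Borgs, Chayes and Saberi \cite{BBCS} found the weak local limit when the attractiveness is constant. Lo \cite{Lo} considered trees with bounded random fitness, and gave a bound of order $(\log\log n)^{-\chi}$, with $\chi$ as in \eqref{params}, on the total variation error for neighbourhoods of a fixed radius. She suggested that the rate could be improved, and that exponential tails should suffice in place of boundedness.

In this paper we find the correct order of the error. Our bounds hold for all radii $r\ge2$ simultaneously, so they also show how far from the uniform vertex the limit remains a good approximation. The exponent in our moment condition is less than two and is best possible.

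\textbf{The model.} Fix $x_1>-1$ and a distribution $\pi$ on $(0,\infty)$ with finite mean $\mu$. Let $X_1=x_1$, and let $X,X_2,X_3,\dots$ be i.i.d.\ with law $\pi$. We call $X_k$ the \emph{fitness} of vertex $k$, and its in-degree plus $X_k$ its \emph{weight}. The tree $G_2$ consists of an edge from vertex $2$ to vertex $1$. Given the fitness sequence and $G_m$, we form $G_{m+1}$ by sending an edge from vertex $m+1$ to a vertex of $G_m$, its \emph{parent}, chosen with probability proportional to weight. The total weight of $G_m$ is
\[
W_m:=m-1+X_1+\dots+X_m .
\]
The law of $G_n$, averaged over the fitness, is the law $\mathrm{PA}(\pi)_n$ of \cite{Lo}. The words child, ancestor and descendant always refer to the edge directions. Throughout, $n\ge2$ and
\begin{equation}\label{params}
\lambda:=\mu+1,\qquad \chi:=\mu/\lambda,\qquad \xi:=1+X .
\end{equation}

\subsection{Weak local limit}
For a tree $G$ and a vertex $o$, let $B_r(G,o)$ be the undirected, unlabelled subtree spanned by the vertices within distance $r$ of $o$, rooted at $o$ and taken up to isomorphism. Let $\vec B_r(G,o)$ be the same object with the edge directions retained. Let $k_0$ be uniform on $\{1,\dots,n\}$ and independent of $G_n$. A random rooted tree $(\T,0)$ is the \emph{weak local limit} of $G_n$, in the sense of Benjamini and Schramm \cite{BS}, if $B_r(G_n,k_0)$ converges in distribution to $B_r(\T,0)$ for each $r$. Writing $\dtv$ for the total variation distance between the laws of two random elements, we study
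\[
d_{n,r}:=\dtv\big(B_r(G_n,k_0),B_r(\T,0)\big),\qquad
\vec d_{n,r}:=\dtv\big(\vec B_r(G_n,k_0),\vec B_r(\T,0)\big).
\]
Both are nondecreasing in $r$, and $d_{n,r}\le\vec d_{n,r}$.

\subsection{Statement of results}
We first describe the limit. Let $\pi^*(dx):=x\,\pi(dx)/\mu$ be the size-biased fitness distribution.

\begin{defn}[Size-biased $\pi$-P\'olya point tree]\label{limit}
The tree $(\T,0)$ contains an infinite directed path $0=L[0]\to L[1]\to L[2]\to\cdots$. The vertices $L[i]$, $i\ge1$, have type L, and all vertices off the path have type R. With $U_0,U_1,\dots$ i.i.d.\ uniform on $[0,1]$, the \emph{age} of $L[i]$ is $a_{L[i]}:=U_0^\chi U_1\cdots U_i$. Each vertex $v$ independently receives a pair $(X_v,Z_v)$, where
\[
\begin{cases}
X_v\sim\pi,\quad Z_v\sim\mathrm{Gamma}(X_v,1),&\text{if $v$ is the root or has type R},\\
X_v\sim\pi^*,\quad Z_v\sim\mathrm{Gamma}(X_v+1,1),&\text{if $v$ has type L}.
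\end{cases}
\]
Recursively, the ages of the type R children of $v$ are the points of a Poisson process on $(a_v,1]$ with intensity $Z_v\mu^{-1}a_v^{-1/\mu}y^{1/\mu-1}dy$. Their number is denoted by $\tau_v$.
\end{defn}

This differs from \cite[Definition 1.3]{Lo} in one respect: there, the type L vertices also have fitness law $\pi$. The two trees agree for constant fitness. Otherwise the change is necessary, as we show in Remark \ref{correction}.\footnote{All statements and numbers quoted from \cite{Lo} refer to the arXiv version of March 2021. The journal version also assumes bounded fitness; we have not compared the two versions in detail.}

Let $\Po(t)$ denote a Poisson variable with mean $t$, and let $\Phi$ be the standard normal distribution function. For $r\ge2$ put
\[
p_{n,r}:=\Prob\big(\Po(\chi\log n)\le r-2\big)=n^{-\chi}\sum_{i=0}^{r-2}\frac{(\chi\log n)^i}{i!}.
\]

\begin{thm}\label{main}
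Assume that $\E X^{1+\chi}<\infty$.
\begin{enumerate}
\item[(a)] There are constants $c,C>0$, depending only on $x_1$ and $\pi$, such that for all $n\ge2$ and $r\ge2$,
\[
d_{n,r}\le\vec d_{n,r}\le C\,p_{n,r}\qquad\text{and}\qquad \vec d_{n,r}\ge c\,p_{n,r}.
\]
\item[(b)] If $(r_n-\chi\log n)/\sqrt{\chi\log n}\to s\in\mathbb R$, then $\vec d_{n,r_n}\to\Phi(s)$.
\item[(c)] If all moments of $X$ are finite, then the lower bound in (a) and the limit in (b) also hold with $d$ in place of $\vec d$.
\end{enumerate}
\end{thm}

In particular, for bounded fitness and fixed $r\ge2$,
\[
d_{n,r}\asymp n^{-\chi}(\log n)^{r-2},
\]
where $\asymp$ means that the ratio is bounded away from zero and infinity for large $n$. For a growing radius, $d_{n,r_n}\to0$ if and only if $(\chi\log n-r_n)/\sqrt{\log n}\to\infty$.

The upper bound comes from an estimate that needs only a finite mean. Define
\[
\eps(y):=\E\big[\xi\min\{1,\xi/y\}\big]\quad(y>0),\qquad
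Y_i:=n\,a_{L[i]}^{1/\chi}=nU_0(U_1\cdots U_i)^{1/\chi}.
\]
The variable $Y_i$ plays the role of the label of the $i$th ancestor of $k_0$. The function $\eps$ decreases to zero, $y\eps(y)$ is nondecreasing, and $\min\{1,1/y\}\le\eps(y)\le\lambda$.

\begin{thm}\label{general}
Assume only that $\mu<\infty$. There is a constant $C=C(x_1,\mu)$ such that for all $n\ge2$ and $r\ge1$,
\begin{equation}\label{genup}
\vec d_{n,r}\le\E\min\Big\{1,\;C\sum_{i=0}^{r-1}\eps(Y_i)\Big\}.
\end{equation}
In particular, $(\T,0)$ is the weak local limit of $G_n$. For $r\ge2$ we also have
\begin{equation}\label{genlow}
d_{n,r}\ge2^{-\mu-2}\mu^{-1}\,\E[X;X\ge n].
\end{equation}
If $\Prob(X\ge t)\asymp t^{-p}$ as $t\to\infty$, with $1<p<1+\chi$, then $d_{n,r}\asymp n^{1-p}$ for every fixed $r\ge2$.
\end{thm}

\begin{remark}
Applying the last assertion to Pareto laws with mean $\mu$ shows that the upper bound of Theorem \ref{main} fails if $1+\chi$ is replaced by any smaller exponent. Two questions are left open. We do not know whether the extra moments in Theorem \ref{main}(c) are needed, and for $r=1$ we prove only upper bounds.
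\end{remark}

\begin{remark}\label{correction}
The neighbourhood $B_2(\T,0)$ is a path with three vertices, rooted at an end, exactly when $\tau_0=\tau_{L[1]}=0$. With $A_i:=-\mu^{-1}\log a_{L[i]}$, this has probability
\[
\E\big[e^{-A_0X_0-A_1}\phi(A_1)\big],\qquad \phi(u):=\E e^{-uX_{L[1]}}.
\]
If $X$ is not constant, then $\E[Xe^{-uX}]/\mu<\E e^{-uX}$ for all $u>0$, because $X$ and $e^{-uX}$ have negative covariance. So the probability is strictly smaller for our tree than for that of \cite[Definition 1.3]{Lo}. By Theorem \ref{general}, the latter is therefore not the weak local limit, and \cite[Theorem 1.5]{Lo} has to be read with $\pi^*$ at the type L vertices.
\end{remark}

\subsection{Applications to some degree statistics}
Let $D_n^0$ be the degree of $k_0$. For $i\ge1$, let $D^i_n$ be the degree of its $i$th ancestor, or $-1$ if there is no such vertex.

\begin{thm}\label{degrees}
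The following bounds hold for all $n\ge2$, with $C$ depending only on $x_1$, $\pi$ and, in (a), on $p$.
\begin{enumerate}
\item[(a)] If $\E X^p<\infty$ for some $1<p\le2$, then $\dtv(D_n^0,\tau_0+1)$ is at most $Cn^{1-p}$ when $p<2$, and at most $Cn^{-1}\log n$ when $p=2$.
\item[(b)] If $\E X^{1+\chi}<\infty$, then for all $q\ge1$,
\[
\dtv\big((D_n^0,\dots,D_n^q),(\tau_0+1,\tau_{L[1]}+2,\dots,\tau_{L[q]}+2)\big)\le C\,p_{n,q+1}.
\]
\end{enumerate}
\end{thm}

For comparison, \cite[Theorem 1.8]{Lo} gives a rate $n^{-d}$ with some $d<1$ in part (a), assuming a moment of order greater than four. Part (b) replaces the rate $(\log\log n)^{-\chi}$ of \cite[Theorem 1.11]{Lo}. The size-biasing also changes the formula in \cite[Proposition 1.12]{Lo}, as follows.

\begin{prop}\label{parent}
For $k\ge2$,
\[
\Prob(\tau_{L[1]}+2=k)=(k-1)\Prob(\tau_0+1=k)
=\lambda(k-1)\int\frac{\Gamma(x+k-1)\Gamma(x+\lambda)}{\Gamma(x)\Gamma(x+\lambda+k)}\,\pi(dx).
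\]
\end{prop}

\subsection{Idea of proof of Theorem \ref{main}}
The proofs in \cite{BBCS,Lo} couple the two neighbourhoods one vertex at a time. We compare their laws in a single step. If the $(r-1)$th ancestor of $k_0$ exists and is not vertex $1$, then $\vec B_r(G_n,k_0)$ is determined by the tree of descendants of that ancestor. In continuous time, this tree grows independently of the rest of $G_n$. We only need to know for how long it has been growing when the total size reaches $n$.

This leads to a function $h_l(u)$, the expected birth rate $u$ time units before the rest of the tree passes size $l+1$. The limit tree corresponds to replacing $h_l(u)$ by $\lambda y$, where $y=le^{-\lambda u}$. Since both laws have total mass one, a lower bound on $h_l$ suffices. Conditioning on the fitness sequence would give a relative error of order $y^{-1/2}$, which is too large when $\chi\ge1/2$. Instead we reverse time and use the exchangeability of the fitness. This gives two linear differential equations in which the first-order fluctuations cancel, leaving a relative error of order $\eps(y)$.

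The dominant error then comes from the event $Y_{r-1}<1$, on which the ancestor would be older than vertex $1$. Its probability has order $p_{n,r}$. For the undirected lower bound, we use that such ancestors produce degrees that are much less likely in $G_n$.

\subsection{Related works}
The continuous-time embedding goes back to Athreya and Karlin \cite{AK}. Limits of fringe trees of branching processes, including the law of the ancestral line, are due to Jagers and Nerman \cite{JN} and Aldous \cite{Aldous}; see Holmgren and Janson \cite{HJ} for a survey. This theory was applied to preferential attachment by Rudas, T\'oth and Valk\'o \cite{RTV} and Bhamidi \cite{Bhamidi}. The qualitative convergence in Theorem \ref{general} and the identity in Lemma \ref{spine} belong to this theory, and our contribution is the rates. Banerjee, Bhamidi and Carmichael \cite{BBC} proved fluctuation bounds for such branching processes.

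Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR} found the local limit of preferential attachment graphs with random out-degrees, where a similar size-biasing appears. For constant fitness and at least two edges per vertex, Sly and Yang \cite{SY} recently coupled truncated neighbourhoods of logarithmic depth with the P\'olya point tree, in order to prove cutoff for the random walk. Stufler \cite{Stufler} studied total variation approximation of growing neighbourhoods in conditioned Galton--Watson trees. We know of no earlier result giving the order of $d_{n,r}$ for $r\ge2$, even for constant fitness.

Lodewijks and Ortgiese \cite{LO} studied the degree distribution and the maximum degree under additive fitness. For constant fitness, the rate $n^{-1}\log n$ in Theorem \ref{degrees}(a) is known from Pek\"oz, R\"ollin and Ross \cite{PRR} and Ross \cite{Ross}. Our lower bounds use the urn representation of S\'enizergues \cite{Sen} and a variant of the degree martingales of M\'ori \cite{Mori}. Poisson approximation of the depth in recursive trees is classical; see Dobrow and Smythe \cite{DS}.

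\subsection{Organisation of the paper}
Section \ref{sbirth} gives the estimate of $h_l$, and Section \ref{sdesc} compares the descendant trees in $G_n$ and $\T$. The upper and lower bounds are proved in Sections \ref{supper} and \ref{slower}. Three technical lemmas are proved in Section \ref{ssupp}, and the degree results in Section \ref{sdeg}. Constants $c,C$ may change from line to line, and do not depend on $n$ or $r$ unless we say so.

\section{Approximation of the birth times}\label{sbirth}
In this section constants depend only on $x_1$ and $\mu$. Let $b:=x_1+1>0$, let $\bxi=(\xi_1,\xi_2,\dots)$ be i.i.d.\ copies of $\xi$, and put
\[
V_j:=b+\xi_1+\dots+\xi_j=b+\lambda j+\Delta_j,\qquad \Delta_j:=\sum_{i=1}^j(\xi_i-\lambda).
\]
Since $\xi_i\ge1$, we have $V_j\ge j$ and $|\Delta_j|\le\lambda V_j$. Fix $l\ge1$. With $\eta_1,\eta_2,\dots$ standard exponential variables, independent of each other and of $\bxi$, let
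\[
\rho_j:=\sum_{i=j+1}^l\frac{\eta_i}{V_i}\quad(0\le j\le l),\qquad \rho_{-1}:=\infty,
\]
and set $J(u):=j$ for $\rho_j\le u<\rho_{j-1}$. Given $\bxi$, this is a death process that starts at $l$, jumps from $j\ge1$ to $j-1$ at rate $V_j$, and is absorbed at $0$. For $1\le j\le l$, the conditional density of $\rho_{j-1}$ at $u$ is $V_j\Prob(J(u)=j\mid\bxi)$. Hence
\[
h_l(u):=\E[V_{J(u)};J(u)\ge1]
\]
is the sum of the densities of $\rho_0,\dots,\rho_{l-1}$. We set $h_l:=0$ for $l\le0$.

\begin{prop}\label{key}
For all $l\ge1$ and $u\ge0$, with $y:=le^{-\lambda u}$,
\[
h_l(u)\ge\lambda y\,(1-C\eps(y)).
\]
\end{prop}

The proposition follows from two lemmas, proved in Section \ref{ssupp}. Define
\[
m(u):=\E J(u),\qquad Q(u):=\E\big[\Delta_{J(u)}^2/J(u);\,J(u)\ge1\big].
\]

\begin{lemma}\label{ode}
The function $Q$ is integrable on $[0,\infty)$, and for all $u\ge0$,
\begin{align}
\Big|m(u)-le^{-\lambda u}-\int_0^u(u-s)e^{-\lambda(u-s)}Q(s)\,ds\Big|&\le C,\label{mformula}\\
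\Big|h_l(u)-\lambda le^{-\lambda u}-\int_0^u\big(\lambda(u-s)-1\big)e^{-\lambda(u-s)}Q(s)\,ds\Big|&\le C.\label{hformula}
\end{align}
\end{lemma}

The kernel in \eqref{hformula} is negative only when $s$ is close to $u$. So an upper bound on $Q$ is needed only over a window of bounded length.

\begin{lemma}\label{window}
Let $u_0:=\max\{u-2/\lambda,0\}$ and $y:=le^{-\lambda u}$. If $y\ge y_0:=2(b+\lambda)$, then
\[
\int_{u_0}^uQ(s)\,ds\le C\eps(y)\big(y+m(u_0)\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
Since $h_l\ge0$, we may assume that $\eps(y)$ is smaller than any prescribed positive constant depending on $x_1$ and $\mu$. As $\eps(y)\ge\min\{1,1/y\}$, we may thus assume that $y\ge y_0$ and $y\eps(y)\ge1$. Put
\[
R:=\int_0^{u_0}\lambda(u-s)e^{-\lambda(u-s)}Q(s)\,ds\in[0,\infty).
\]
By \eqref{mformula} at time $u_0$, we have $m(u_0)\le e^2(y+R/\lambda)+C$. Lemma \ref{window} then gives $\int_{u_0}^uQ\le C_1\eps(y)(y+R)$ for a constant $C_1$. For $0\le s<u_0$ we have $\lambda(u-s)-1\ge\lambda(u-s)/2$, and on $[u_0,u]$ the kernel in \eqref{hformula} is at least $-1$. Therefore
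\[
h_l(u)\ge\lambda y+\big(\tfrac12-C_1\eps(y)\big)R-C_1y\eps(y)-C.
\]
We may assume that $C_1\eps(y)\le1/2$, so the term containing $R$ can be dropped. Finally, $C\le Cy\eps(y)$.
\end{proof}

\section{The distributions of the descendant trees}\label{sdesc}
Consider the branching process started from one individual, in which every individual has an independent fitness with law $\pi$ and gives birth at a rate equal to its fitness plus its current number of children. Let $\F(u)$ be its family tree at time $u$. The founder forms generation $0$, and $|t|$ denotes the number of vertices of a tree $t$.

The birth times of an individual of fitness $x$, measured from its own birth, form a Poisson process with random intensity $Ze^s\,ds$, where $Z\sim\mathrm{Gamma}(x,1)$. Indeed, under both descriptions the density of having births in $[0,u]$ exactly at $s_1<\dots<s_k$ is
\[
x(x+1)\cdots(x+k-1)\,e^{s_1+\dots+s_k-(x+k)u}.
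\]
If the founder has fitness $x$, the births in generation $g\ge1$ have mean intensity $xe^s(\mu s)^{g-1}/(g-1)!$ at time $s$. The expected size at time $u$ is therefore
\begin{equation}\label{meansize}
1+\int_0^uxe^{\lambda s}\,ds=1+x(e^{\lambda u}-1)/\lambda .
\end{equation}
In particular, the process does not explode.

For $v\in\T$ put $A_v:=-\mu^{-1}\log a_v$, and write $A_i:=A_{L[i]}$. Then $Y_i=ne^{-\lambda A_i}$. The variables $A_0,A_1-A_0,A_2-A_1,\dots$ are independent and exponential, the first with rate $\lambda$ and the others with rate $\mu$. Substituting $y=a_ve^{\mu s}$ in Definition \ref{limit}, we see that the type R children of $v$ correspond to the points of a Poisson process on $(0,A_v]$ with intensity $Z_ve^s\,ds$. The child at the point $s$ has $A$-value $A_v-s$. So if $v$ is the root or has type R, then given $A_v$, it forms with its descendants a copy of $\F(A_v)$.

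Let $\T_q$ be the tree formed by $L[q]$ and its descendants.

\begin{lemma}\label{spine}
For $q\ge0$ and every nonnegative measurable function $f$ of a finite tree, a marked vertex and a time,
\[
\E f(\T_q,0,A_q)=\int_0^\infty\lambda e^{-\lambda u}\,\E\sum_{v\text{ in generation }q\text{ of }\F(u)}f(\F(u),v,u)\,du .
\]
Moreover,
\begin{equation}\label{sizebound}
\E\big[\,|\T_q|\;\big|\;(A_i,X_{L[i]})_{i\le q}\big]\le\sum_{i=0}^q(1+X_{L[i]})e^{\lambda A_i}.
\end{equation}
\end{lemma}

\begin{proof}
The case $q=0$ of the identity was observed above. For $q\ge1$, sum first over the children of the founder, and then over generation $q-1$ in the subtree of that child. Condition on the pair $(X,Z)$ of the founder and apply the Mecke formula \cite[Theorem 4.1]{LP}. It replaces the sum over children by an integral over $s\in(0,u]$ with respect to $Ze^s\,ds$, where an additional child is born at time $s$ and carries an independent copy of $\F(u-s)$. The other children keep their law. The factor $Z$ turns the law of $(X,Z)$ into $\mu$ times the type L law, because
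\[
z\,\pi(dx)\frac{z^{x-1}e^{-z}}{\Gamma(x)}\,dz=\mu\,\pi^*(dx)\frac{z^{x}e^{-z}}{\Gamma(x+1)}\,dz .
\]
With $u'=u-s$ we have $\lambda e^{-\lambda u}\mu e^s\,ds\,du=\lambda e^{-\lambda u'}du'\cdot\mu e^{-\mu s}ds$. By induction, the additional subtree, its marked vertex and $u'$ are distributed as $(\T_{q-1},0,A_{q-1})$, and $s$ is an independent exponential variable with rate $\mu$. This is the construction of $(\T_q,0,A_q)$.

For \eqref{sizebound}, delete the edges of the path $L[0],\dots,L[q]$. The component of $L[i]$ is the branching process at time $A_i$, with a founder of fitness $X_{L[i]}+\one[i\ge1]$. By \eqref{meansize}, its mean size is at most $(1+X_{L[i]})e^{\lambda A_i}$.
\end{proof}

We now turn to the finite tree. Let $F_j$ be the tree formed by vertex $j$ and its descendants in $G_n$.

\begin{lemma}\label{redblack}
For every nonnegative function $f$ of a finite rooted tree,
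\[
\sum_{j=3}^n\E f(F_j)\ge\int_0^\infty\E\big[f(\F(u))\,h_{n-1-|\F(u)|}(u)\big]\,du .
\]
\end{lemma}

\begin{proof}
Fix $3\le j\le n$. Start from $G_j$ at time $0$, let each vertex give birth at a rate equal to its weight, and give each new vertex an independent fitness with law $\pi$. The successive states have the law of $(G_m,m\ge j)$. Colour $j$ and its descendants red, and all other vertices black. The red tree is a copy of $(\F(u),u\ge0)$, and it is independent of the black tree.

When there are $i+1$ black vertices, they receive $i+1$ edges, counting the edge from $j$. Their total weight is then $b$ plus the sum of $1+X_v$ over the $i$ black vertices $v\ne1$. So the successive black weights are distributed as $V_{j-2},V_{j-1},\dots$. For $l\ge j-2$, the time $\sigma_{j,l}$ at which the number of black vertices jumps from $l+1$ to $l+2$ has the law of $\sum_{i=j-2}^l\eta_i/V_i$. This is the variable $\rho_{j-3}$ for the death process started at $l$.

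Suppose that $|\F(\sigma_{j,l})|=n-1-l$. Almost surely there is no red birth at time $\sigma_{j,l}$, so just before that time the whole tree has $n$ vertices, and $F_j=\F(\sigma_{j,l})$. These events are disjoint for different $l$, since they prescribe different values of $|F_j|$. Hence
\[
\E f(F_j)\ge\sum_{l=j-2}^{n-2}\int_0^\infty\E\big[f(\F(u));|\F(u)|=n-1-l\big]\,\Prob(\sigma_{j,l}\in du).
\]
Now sum over $j$, and use $\sum_{j=3}^{l+2}\Prob(\sigma_{j,l}\in du)=h_l(u)\,du$.
\end{proof}

\section{Local weak limit proof: the upper bounds}\label{supper}
\subsection{Proof of the general bound}
\begin{proof}[Proof of \eqref{genup}]
Let $q:=r-1$. For a finite rooted tree $t$ and a vertex $v$ in generation $q$, let $\Psi(t,v)$ be the directed $r$-neighbourhood of $v$ after a parent has been attached to the root of $t$. Then $\vec B_r(\T,0)=\Psi(\T_q,0)$. Likewise, $\vec B_r(G_n,v)=\Psi(F_j,v)$ whenever $j\ge3$ and $v$ lies in generation $q$ of $F_j$. Each $v$ has at most one such $j$. For any set $\D$ of directed rooted trees, Lemmas \ref{redblack} and \ref{spine} therefore give
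\begin{align*}
\Prob(\vec B_r(G_n,k_0)\in\D)
&\ge\frac1n\sum_{j=3}^n\E\sum_{v\text{ in generation }q\text{ of }F_j}\one[\Psi(F_j,v)\in\D]\\
&\ge\E\big[H;\vec B_r(\T,0)\in\D\big],
\end{align*}
where
\[
H:=\frac{h_{n-1-K}(A_q)}{\lambda Y_q},\qquad K:=|\T_q| .
\]
Taking the supremum over $\D$ shows that $\vec d_{n,r}\le\E(1-H)^+$.

If $K\le n/4$, then $l:=n-1-K\ge n-2K\ge n/2$. Thus $y:=le^{-\lambda A_q}=(l/n)Y_q$ satisfies $\eps(y)\le2\eps(Y_q)$, and Proposition \ref{key} gives $H\ge1-2K/n-C\eps(Y_q)$. So in all cases
\[
(1-H)^+\le\min\{1,\,4K/n+C\eps(Y_q)\}.
\]
By Jensen's inequality and \eqref{sizebound},
\[
\E\big[\min\{1,K/n\}\;\big|\;(A_i,X_{L[i]})_{i\le q}\big]\le\sum_{i=0}^q\min\Big\{1,\frac{1+X_{L[i]}}{Y_i}\Big\}.
\]
The fitness variables are independent of the ages $A_i$. Averaging over them, the term $i=0$ is at most $\eps(Y_0)$, and each term with $i\ge1$ is at most $\eps(Y_i)/\mu$. Hence $\E[(1-H)^+\mid A_0,\dots,A_q]$ is bounded both by $1$ and by $C\sum_{i\le q}\eps(Y_i)$. This proves \eqref{genup}.
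\end{proof}

For fixed $r$, the right side of \eqref{genup} tends to zero by dominated convergence, so $(\T,0)$ is the weak local limit. Suppose next that $\Prob(X\ge t)=O(t^{-p})$ with $1<p<2$. Then for all $y>0$,
\begin{equation}\label{epspower}
\eps(y)=\int_0^y\frac{2t}{y}\Prob(\xi>t)\,dt+\int_y^\infty\Prob(\xi>t)\,dt\le Cy^{1-p}.
\end{equation}
If $p<1+\chi$, then $\E Y_i^{1-p}=n^{1-p}(2-p)^{-1}(1-(p-1)/\chi)^{-i}$. So $\vec d_{n,r}=O(n^{1-p})$ for fixed $r$, which is the upper bound in the last assertion of Theorem \ref{general}.

\subsection{Proof of the upper bounds in Theorem \ref{main}}
Write $\ell_n:=\chi\log n$, $g_i(t):=e^{-t}t^i/i!$ and $P_i(t):=\Prob(\Po(t)\le i)$, with $P_i(t):=1$ for $t\le0$. Thus $p_{n,r}=P_{r-2}(\ell_n)$. For $s,t\ge0$,
\begin{equation}\label{shift}
g_i(t-s)\le e^sg_i(t)\quad(s\le t),\qquad P_i(t-s)\le e^sP_i(t).
\end{equation}
The first inequality is immediate. The second follows by summation when $s\le t$, and from $P_i(t)\ge e^{-t}$ when $s>t$. For $i\ge1$ we have
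\begin{equation}\label{logY}
\chi\log Y_i=\ell_n+\chi\log U_0-\Gamma_i,
\end{equation}
where $\Gamma_i:=-\log(U_1\cdots U_i)$ has density $g_{i-1}$ and $\Prob(\Gamma_i>t)=P_{i-1}(t)$. Since $\E U_0^{-\chi}=\lambda$, \eqref{shift} gives
\begin{equation}\label{tooold}
\Prob(Y_{r-1}<1)=\E P_{r-2}(\ell_n+\chi\log U_0)\le\lambda\,p_{n,r}.
\end{equation}

For $z\ge1$ put $I(z):=\int_z^\infty\eps(y)y^{\chi-1}dy$. By Fubini's theorem,
\[
I(z)\le\E\int_0^\infty\xi\min\{1,\xi/y\}\,y^{\chi-1}dy=\Big(\frac1\chi+\frac1{1-\chi}\Big)\E\xi^{1+\chi}<\infty ,
\]
and so $I(z)\to0$ as $z\to\infty$. Let $i\ge1$. By \eqref{logY} and \eqref{shift}, the conditional density of $\chi\log Y_i$ at $s\ge0$, given $U_0$, is at most $e^sU_0^{-\chi}g_{i-1}(\ell_n)$. Substituting $y=e^{s/\chi}$ yields
\[
\E[\eps(Y_i);Y_i\ge z]\le\mu\,I(z)\,g_{i-1}(\ell_n).
\]
The variable $Y_0$ is uniform on $[0,n]$, and $1/n\le n^{-\chi}y^{\chi-1}$ for $y\le n$. Hence
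\[
\E[\eps(Y_0);Y_0\ge z]\le n^{-\chi}I(z)\le I(z)\,p_{n,r}.
\]
Since $Y_i$ decreases in $i$, these bounds and \eqref{genup} give, for all $z\ge1$ and $r\ge2$,
\begin{equation}\label{split}
\vec d_{n,r}\le\Prob(Y_{r-1}<z)+C\,I(z)\,p_{n,r}.
\end{equation}
Taking $z=1$ and using \eqref{tooold} proves the upper bound in Theorem \ref{main}(a).

If $r_n$ is as in Theorem \ref{main}(b), then \eqref{logY} and the central limit theorem show that
\begin{equation}\label{clt}
\frac{\chi\log Y_{r_n-1}}{\sqrt{\ell_n}}\ \text{ converges in distribution to }\ \mathrm N(-s,1).
\end{equation}
Letting $n\to\infty$ and then $z\to\infty$ in \eqref{split}, we obtain $\limsup_n\vec d_{n,r_n}\le\Phi(s)$.

\section{Local weak limit proof: the lower bounds}\label{slower}
We use the following representation, which is also reproved in \cite[Theorem 1.14]{Lo}.

\begin{thm}[S\'enizergues {\cite[Theorem 1]{Sen}}]\label{urn}
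Given the fitness sequence, let $\beta_1:=1$, and let $\beta_j\sim\mathrm{Beta}(X_j,W_{j-1}+1)$, $j\ge2$, be independent. Given the fitness sequence and $\bbeta=(\beta_j)$, let the vertices $2\le m\le n$ choose their parents independently, with $m$ choosing $j<m$ with probability $\beta_j\prod_{j<i<m}(1-\beta_i)$. Jointly with the fitness sequence, the resulting tree has the law of $G_n$.
\end{thm}

Multiplying the attachment probabilities along an ancestral line gives a standard consequence:
\begin{equation}\label{indep}
\parbox{0.85\textwidth}{given $\bbeta$, the events $\{j\text{ is an ancestor of }m\}$, $j<m$, are independent and have probabilities $\beta_j$.}
\end{equation}

\subsection{Directed neighbourhoods}
\begin{proof}[Proof of the lower bounds in Theorem \ref{main}(a) and (b)]
The root of $\T$ always has an $r$th ancestor, and $\vec B_r$ shows whether there is one. So $\vec d_{n,r}$ is at least the probability that $k_0$ has at most $r-1$ ancestors.

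Condition on the fitness sequence only. By \eqref{indep}, the number of ancestors of $k_0$ other than vertex $1$ is stochastically dominated by a sum of independent Bernoulli variables with means $X_j/W_j$, $2\le j\le n$. A Bernoulli variable with mean $p$ is dominated by $\Po(-\log(1-p))$, and $1-X_j/W_j=(W_{j-1}+1)/W_j$. Hence
\[
\vec d_{n,r}\ge\E P_{r-2}(\Theta_n),\qquad
\Theta_n:=\sum_{j=2}^n\log\frac{W_j}{W_{j-1}+1}=\log\frac{W_n}b-\sum_{j=2}^{n-1}\log\Big(1+\frac1{W_j}\Big).
\]
By the Marcinkiewicz--Zygmund strong law, $W_j=\lambda j+o(j^{1/(1+\chi)})$ almost surely. Thus $\log(1+1/W_j)-1/(\lambda j)$ is summable, and $\Theta^*:=\sup_n|\Theta_n-\ell_n|$ is almost surely finite. By \eqref{shift},
\[
\vec d_{n,r}\ge\E\big[e^{-\Theta^*}\big]\,p_{n,r},
\]
which completes part (a). For $r_n$ as in part (b), the normal approximation to the Poisson law gives $P_{r_n-2}(\Theta_n)\to\Phi(s)$ almost surely. So $\liminf_n\vec d_{n,r_n}\ge\Phi(s)$.
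\end{proof}

\subsection{Undirected neighbourhoods}
Let $r\ge2$, and let $\D_t$ be the set of rooted trees having a vertex of degree at least $t$ within distance $r-1$ of the root. Membership in $\D_t$ is determined by the undirected $r$-neighbourhood. Recall that $L[q]$ has degree $\tau_{L[q]}+2$ for $q\ge1$, and that $\tau_{L[q]}$ is conditionally $\Po(Z_{L[q]}(e^{A_q}-1))$.

\begin{proof}[Proof of \eqref{genlow}]
The tree $G_n$ has no vertex of degree $n$ or more, so $d_{n,r}\ge\Prob(\tau_{L[1]}\ge n)$. We use the fact that $n$ is a median of $\Po(n)$. Given $X_{L[1]}\ge n$, we have $Z_{L[1]}\ge n$ with probability at least $\Prob(\Po(n)\le n)\ge1/2$. Independently, $A_1\ge\log2$ with probability at least $2^{-\mu}$. Given both events, $\tau_{L[1]}\ge n$ with probability at least $1/2$. Finally, $\Prob(X_{L[1]}\ge n)=\E[X;X\ge n]/\mu$.
\end{proof}

Since $\E[X;X\ge n]\ge n\Prob(X\ge n)$, this completes the proof of Theorem \ref{general}.

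For the rest of this section, all moments of $X$ are finite. Let $\omega_{w,n}$ be the weight of vertex $w$ in $G_n$. The next lemma is proved in Section \ref{ssupp}.

\begin{lemma}\label{moments}
Let $1\le w,m\le n$. For every integer $k\ge1$ there is a constant $C_k=C_k(x_1,\pi)$ such that $\E\omega_{w,n}^k\le C_k(n/w)^{k/\lambda}$. Moreover, with
\[
\Lambda:=\sum_{w+1<j<m}\beta_j,\qquad \Sigma:=\sum_{w+1<j<m}\beta_j^2,
\]
we have $\E e^{4\Sigma}\le C$ and $\E e^{4\Sigma-2\Lambda}\le C(w/m)^{2\chi}$, where $C=C(x_1,\pi)$.
\end{lemma}

\begin{lemma}\label{hubs}
There is a constant $C=C(x_1,\pi)$ such that for all $n,r\ge2$ and $M\ge4$, with $t:=Mn^{1/\lambda}$,
\[
\Prob\big(B_r(G_n,k_0)\in\D_t\big)\le CM^{-2\lambda}p_{n,r}.
\]
\end{lemma}

\begin{proof}
Fix vertices $w$ and $m$, and let $N$ be the number of ancestors of $m$ with labels greater than $w+1$. If $N\ge1$, the path from $m$ to $w$ uses the outgoing edges of $m$ and of these $N$ ancestors. So $\mathrm{dist}(m,w)\le r-1$ implies $N\le r-2$.

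Given $\bbeta$ and the ancestral line of $m$, the vertices off the line choose their parents independently with their original laws. At most one vertex on the line is a child of $w$. Hence
\begin{equation}\label{product}
\Prob(\deg w\ge t,\,N\le r-2\mid\bbeta)\le\Prob(\deg w\ge t-1\mid\bbeta)\,\Prob(N\le r-2\mid\bbeta).
\end{equation}
We bound the two factors in $L^2$. Take $k:=\lceil4\lambda\rceil$. Since $\deg w\le\omega_{w,n}+1$ and $t\ge4$, Lemma \ref{moments} shows that the $L^2$ norm of the first factor is at most
\[
\Prob(\omega_{w,n}\ge t/2)^{1/2}\le C(Mw^{1/\lambda})^{-k/2}\le CM^{-2\lambda}w^{-2}.
\]
For the second factor, let $\Lambda':=\sum_{w+1<j<m}\beta_je^{\beta_j}$, so that $\Lambda\le\Lambda'\le\Lambda+2\Sigma$. By \eqref{indep}, summing over the subsets $S$ of $\{j:w+1<j<m\}$ of size $i$,
\[
\Prob(N=i\mid\bbeta)\le\sum_S\prod_{j\in S}\beta_j\prod_{j\notin S}e^{-\beta_j}\le e^{-\Lambda}\frac{(\Lambda')^i}{i!}.
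\]
Therefore, using \eqref{shift},
\[
\Prob(N\le r-2\mid\bbeta)\le e^{2\Sigma}P_{r-2}(\Lambda')\le e^{2\Sigma}\big(1+n^\chi e^{-\Lambda}\big)p_{n,r}.
\]
By Lemma \ref{moments}, the $L^2$ norm of the right side is at most $C(nw/m)^\chi p_{n,r}$. Apply the Cauchy--Schwarz inequality to \eqref{product}, sum over $w$ and average over $m$. This gives
\[
\Prob\big(B_r(G_n,k_0)\in\D_t\big)\le CM^{-2\lambda}p_{n,r}\sum_{w\ge1}w^{\chi-2}\cdot\frac1n\sum_{m=1}^n\Big(\frac nm\Big)^\chi .
\]
The last two factors are bounded because $\chi<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $q:=r-1\ge1$, $M\ge4$ and $t:=Mn^{1/\lambda}$. The variable $Z_{L[q]}$ stochastically dominates a standard exponential variable, so $\tau_{L[q]}$ conditionally dominates a geometric variable. Thus
\[
\Prob(\tau_{L[q]}+2\ge t\mid A_q)\ge(1-e^{-A_q})^{\lfloor t\rfloor}\ge1-te^{-A_q}=1-MY_q^{1/\lambda}.
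\]
Together with Lemma \ref{hubs}, this gives
\begin{equation}\label{undirected}
d_{n,r}\ge\E\big(1-MY_{r-1}^{1/\lambda}\big)^+-CM^{-2\lambda}p_{n,r}.
\end{equation}
By \eqref{logY} and \eqref{shift}, the expectation is at least
\[
\tfrac12\Prob\big(Y_{r-1}\le(2M)^{-\lambda}\big)\ge\tfrac12P_{r-2}\big(\ell_n+\mu\log(2M)\big)\ge\tfrac12(2M)^{-\mu}p_{n,r}.
\]
Since $2\lambda>\mu$, a sufficiently large fixed $M$ gives $d_{n,r}\ge c\,p_{n,r}$.

For $r_n$ as in part (b), the expectation in \eqref{undirected} tends to $\Phi(s)$ by \eqref{clt}. Letting $M\to\infty$ shows that $\liminf_nd_{n,r_n}\ge\Phi(s)$. The reverse inequality follows from $d_{n,r}\le\vec d_{n,r}$.
\end{proof}

\section{Supplementary proofs}\label{ssupp}
\subsection{Proof of Lemma \ref{ode}}
Given $\bxi$, the process $J$ spends a mean time $1/V_j$ in the state $j$. Since $|\Delta_j|\le\lambda V_j$,
\[
\int_0^\infty Q(s)\,ds=\sum_{j=1}^l\E\frac{\Delta_j^2}{jV_j}\le\lambda\sum_{j=1}^l\frac{\E|\Delta_j|}{j}<\infty .
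\]
Let $\mathcal G_j:=\sigma(V_j,\xi_{j+1},\xi_{j+2},\dots)$. The conditional probabilities $\Prob(J(u)=j\mid\bxi)$ and $\Prob(\rho_{j-1}\le u\mid\bxi)$ depend only on $V_j,\dots,V_l$, so they are $\mathcal G_j$-measurable. By exchangeability,
\begin{equation}\label{exch}
\E[\xi_i-\lambda\mid\mathcal G_j]=\Delta_j/j\qquad(1\le i\le j).
\end{equation}
Define
\[
\delta(u):=\E\Delta_{J(u)},\qquad \gamma_0(u):=\Prob(J(u)\ge1),\qquad \gamma_1(u):=\E[\Delta_{J(u)}/J(u);J(u)\ge1].
\]
By \eqref{exch} with $i=1$, we have $\gamma_1(u)=\E[\xi_1-\lambda;J(u)\ge1]$, and so $|\gamma_1|\le2\lambda$.

Next, take expectations in the identities
\[
J(u)=l-\sum_{j=1}^l\one[\rho_{j-1}\le u],\qquad
\Delta_{J(u)}=\Delta_l-\sum_{j=1}^l(\xi_j-\lambda)\one[\rho_{j-1}\le u].
\]
Using \eqref{exch} with $i=j$, and the conditional density of $\rho_{j-1}$, we obtain
\[
m(u)=l-\int_0^uh_l(s)\,ds,\qquad
\delta(u)=-\int_0^u\E\Big[V_{J(s)}\frac{\Delta_{J(s)}}{J(s)};J(s)\ge1\Big]ds .
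\]
Fubini's theorem applies because each conditional density has total mass one and $\E|\Delta_j|<\infty$. Substituting $V_j=b+\lambda j+\Delta_j$ gives $h_l=\lambda m+\delta+b\gamma_0$ and, almost everywhere,
\[
m'=-\lambda m-\delta-b\gamma_0,\qquad \delta'=-\lambda\delta-Q-b\gamma_1 .
\]
The functions $m$ and $\delta$ are absolutely continuous, with $m(0)=l$ and $\delta(0)=0$. Let $\kappa(s):=e^{-\lambda s}$, and let $*$ denote convolution on $[0,\infty)$. Then
\[
\delta=-\kappa*(Q+b\gamma_1),\qquad m=l\kappa+\kappa*\kappa*(Q+b\gamma_1)-b\,\kappa*\gamma_0 .
\]
The terms containing $\gamma_0$ or $\gamma_1$ are bounded in terms of $b$ and $\lambda$, and $\kappa*\kappa(s)=se^{-\lambda s}$. This proves \eqref{mformula}, and \eqref{hformula} follows from $h_l=\lambda m+\delta+b\gamma_0$. \qed

\subsection{Proof of Lemma \ref{window}}
We start with a truncated moment bound. For $z>0$, write $\Delta_j=\Delta'+\Delta''$, where $\Delta'$ and $\Delta''$ are the centred sums of $\xi_i\one[\xi_i\le z]$ and $\xi_i\one[\xi_i>z]$. According to which of $|\Delta'|$ and $|\Delta''|$ is larger, we see that $\min\{\Delta_j^2,z|\Delta_j|\}\le4(\Delta')^2+2z|\Delta''|$. Hence
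\[
\E\min\{\Delta_j^2,z|\Delta_j|\}\le4j\,\E[\xi^2;\xi\le z]+4jz\,\E[\xi;\xi>z]=4jz\,\eps(z).
\]
Since $|\Delta_j|\le\lambda V_j$, it follows that
\begin{equation}\label{trunc}
\E\Big[\frac{\Delta_j^2}{jV_j}\min\Big\{1,\frac{V_j}z\Big\}\Big]\le\frac\lambda{jz}\E\min\{\Delta_j^2,z|\Delta_j|\}\le4\lambda\,\eps(z).
\end{equation}
Let $O_j$ be the time that $J$ spends in the state $j$ during $[u_0,u]$. Then
\[
\int_{u_0}^uQ(s)\,ds=\sum_{j=1}^l\E\big[O_j\Delta_j^2/j\big],
\]
and we split this sum at $y$.

\textbf{The terms $j\le y$.} We have $\E[O_j\mid\bxi]\le V_j^{-1}\Prob(\rho_j\le u\mid\bxi)$. The sequence
\[
V_{i+1}\exp\Big(-\lambda\sum_{k=j+1}^i\frac{\eta_k}{V_k}\Big),\qquad i\ge j,
\]
is a martingale for the filtration $\sigma(\xi_1,\dots,\xi_{i+1},\eta_1,\dots,\eta_i)$. Indeed, given the past, $V_{i+1}$ and $e^{-\lambda\eta_i/V_i}$ are independent, with means $V_i+\lambda$ and $V_i/(V_i+\lambda)$. Thus $\E[V_{l+1}e^{-\lambda\rho_j}\mid\xi_1,\dots,\xi_j]=V_j+\lambda$. As $V_{l+1}\ge l$ and $V_j\ge1$, Markov's inequality gives
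\[
\Prob(\rho_j\le u\mid\xi_1,\dots,\xi_j)\le(1+\lambda)\min\{1,V_j/y\}.
\]
By \eqref{trunc} with $z=y$, the terms $j\le y$ contribute at most $Cy\eps(y)$ in total.

\textbf{The terms $j>y$.} By the Markov property at time $u_0$,
\[
\E[O_j\mid\bxi]\le V_j^{-1}\Prob(J(u_0)\ge j\mid\bxi).
\]
We need to decouple the last probability from $\Delta_j$. For $v>0$ and $k\ge0$, let
\[
\varphi(v,k):=\Prob\Big(\sum_{i=0}^k\frac{\eta_{i+1}}{v+\xi_1+\dots+\xi_i}>u_0\Big).
\]
This is nonincreasing in $v$ and nondecreasing in $k$. Since $\{J(u_0)\ge j\}=\{\rho_{j-1}>u_0\}$,
\[
\Prob(J(u_0)\ge j\mid\xi_1,\dots,\xi_j)=\varphi(V_j,l-j)\le\varphi(j,l-j).
\]
Let $j':=\lfloor j/y_0\rfloor$, so that $1\le j'\le j$. Then $\E V_{j'}\le(b+\lambda)j'\le j/2$, and hence $\Prob(V_{j'}\le j)\ge1/2$. Therefore
\[
\Prob(J(u_0)\ge j')=\E\varphi(V_{j'},l-j')\ge\tfrac12\varphi(j,l-j).
\]
By \eqref{trunc} with $z=j$, and because $V_j\ge j$, we have $\E[\Delta_j^2/(jV_j)]\le4\lambda\eps(j)\le4\lambda\eps(y)$. Combining these bounds,
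\[
\E\big[O_j\Delta_j^2/j\big]\le8\lambda\,\eps(y)\,\Prob(J(u_0)\ge j').
\]
Each value of $j'$ arises from at most $y_0+1$ values of $j$. So the terms $j>y$ contribute at most $C\eps(y)m(u_0)$ in total. \qed

\subsection{Proof of Lemma \ref{moments}}
We use two simple facts. For $j\ge2$ we have $W_j\ge b+j-2\ge cj$, and by Minkowski's inequality $\E W_j^\theta=O(j^\theta)$ for each $\theta>0$.

Write $(x)_k:=x(x+1)\cdots(x+k-1)$, and let $j\ge w':=\max\{w,2\}$. Given $G_j$ and $X_1,\dots,X_j$, the weight of $w$ increases by one with probability $\omega_{w,j}/W_j$, and independently $W_{j+1}=W_j+1+X_{j+1}$. So the conditional mean of $(\omega_{w,j+1})_kW_{j+1}^{-k/\lambda}$ equals $(\omega_{w,j})_kW_j^{-k/\lambda}$ times the value at $W=W_j$ of
\[
\Big(1+\frac kW\Big)\E\Big(1+\frac\xi W\Big)^{-k/\lambda}\le\Big(1+\frac kW\Big)\Big(1-\frac kW+\frac C{W^2}\Big)\le1+\frac C{j^2}.
\]
Here $C$ depends on $k$. The initial weight $\omega_{w,w'}$ is $X_w$ if $w\ge2$, and $b$ if $w=1$. Iterating, we get $\E[\omega_{w,n}^kW_n^{-k/\lambda}]\le Cw^{-k/\lambda}$. Using this with $2k$ in place of $k$, the Cauchy--Schwarz inequality gives
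\[
\E\omega_{w,n}^k\le\big(\E[\omega_{w,n}^{2k}W_n^{-2k/\lambda}]\;\E W_n^{2k/\lambda}\big)^{1/2}\le C_k(n/w)^{k/\lambda}.
\]

For the exponential moments, we may assume that $m\ge w+2$, as otherwise $\Lambda=\Sigma=0$ and $w/m\ge1/2$. Let $a\in\{0,2\}$ and $j\ge3$. Condition on $(X_i,\beta_i)_{i<j}$, and write $W:=W_{j-1}$ and $\zeta:=1+X_j$. Given also $X_j$, the variable $\beta_j$ has mean $X_j/(W+\zeta)\ge X_j/W-\zeta^2/W^2$ and second moment at most $\zeta^2/W^2$. Since $e^{4x^2-ax}\le1-ax+Cx^2$ on $[0,1]$, the conditional mean of $e^{4\beta_j^2-a\beta_j}$ is at most $1-aX_j/W+C\zeta^2/W^2$. Also,
\[
(W_j/W_{j-1})^{a\chi}\le1+a\chi\zeta/W+C\zeta^2/W^2 .
\]
Multiply these bounds and average over $X_j$. The terms of order $1/W$ cancel because $\chi\lambda=\mu$, which leaves
\[
\E\big[e^{4\beta_j^2-a\beta_j}(W_j/W_{j-1})^{a\chi}\;\big|\;(X_i,\beta_i)_{i<j}\big]\le1+C/j^2 .
\]
Iterating over $w+1<j<m$ gives
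\[
\E\big[e^{4\Sigma-a\Lambda}W_{m-1}^{a\chi}\big]\le C\,\E W_{w+1}^{a\chi}\le Cw^{a\chi}.
\]
Since $W_{m-1}\ge cm$, the two claims follow by taking $a=0$ and $a=2$. \qed

\section{Application to degree statistics: proofs}\label{sdeg}
\begin{proof}[Proof of Theorem \ref{degrees}]
The vector $(D_n^0,\dots,D_n^q)$ is a function of $\vec B_{q+1}(G_n,k_0)$. The same function of $\vec B_{q+1}(\T,0)$ is $(\tau_0+1,\tau_{L[1]}+2,\dots,\tau_{L[q]}+2)$. So part (b) follows from Theorem \ref{main}(a). For part (a), \eqref{genup} with $r=1$ gives
\[
\dtv(D_n^0,\tau_0+1)\le\vec d_{n,1}\le\frac Cn\int_0^n\eps(y)\,dy .
\]
For $p<2$, apply Markov's inequality and \eqref{epspower}. For $p=2$, use $\eps(y)\le\min\{\lambda,\E\xi^2/y\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parent}]
Apply Lemma \ref{spine} with $q=1$ to the indicator that the founder has $k-1$ children. The sum over generation $1$ then contributes a factor $k-1$. Comparing with the case $q=0$ gives the first equality. Given $X_0=x$, the variable $\tau_0$ counts the jumps of a birth process with rates $x,x+1,\dots$ before an independent exponential time with rate $\lambda$. Hence
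\[
\Prob(\tau_0=k-1\mid X_0=x)=\frac\lambda{x+k-1+\lambda}\prod_{i=0}^{k-2}\frac{x+i}{x+i+\lambda}
=\lambda\,\frac{\Gamma(x+k-1)\Gamma(x+\lambda)}{\Gamma(x)\Gamma(x+\lambda+k)},
\]
and integrating against $\pi$ gives the second equality.
\end{proof}

\end{document}
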